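\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\renewcommand{\phi}{\varphi}

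\title{A local-global principle for cycles\\ on flag varieties over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be the variety of Borel subgroups of a semisimple group of inner type over a number field.
We prove that a geometric cycle class on $X$, of any codimension, is defined over the base field as
soon as it is defined over all its completions. We deduce that the local-global conjecture of
Colliot-Th\'el\`ene on the image of Chow groups in \'etale cohomology holds for $X$ in every
codimension. The same results are proved for all generically split projective homogeneous
varieties, for a class of groups of outer type which includes the special unitary groups of
hermitian forms and, over a totally imaginary field, for all projective homogeneous varieties under
groups of inner type with Tits algebras of square-free index.

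\medskip\noindent
{\em Keywords:} algebraic groups, projective homogeneous varieties, Chow groups and motives,
Hasse principle.\\
{\em Mathematics Subject Classification:} 14C25; 14M17; 11E72; 14G12.
\end{abstract}

\section{Introduction}
\label{intro}

Throughout the paper, $k$ is a number field with an algebraic closure $\bar k$. For a $k$-variety $X$
and a place $v$ of $k$, we set $\bar X=X_{\bar k}$ and $X_v=X_{k_v}$. Cohomology is \'etale cohomology.

Let $X$ be smooth, projective and geometrically integral, and let $i+j=\dim X+1$. The cycle class and
the trace map give pairings
$$
(\ ,\ )_v:\CH^i(X_v)\times H^{2j}\big(X,\Q/\Z(j)\big)\to\Br(k_v)\subset\Q/\Z .
$$
By reciprocity, their sum over all places vanishes on $\CH^i(X)$. Colliot-Th\'el\`ene
\cite[Conjecture 1.5]{CT} proposed the following converse:
\begin{itemize}
\item[$(\mathrm{C}_i)$]
{\em If a family $(z_v)\in\prod_v\CH^i(X_v)$ satisfies $\sum_v(z_v,\eta)_v=0$ for all
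$\eta\in H^{2j}(X,\Q/\Z(j))$, then for every $n\geq1$ there is $z\in\CH^i(X)$ which has the same class
as $z_v$ in $H^{2i}(X_v,\mu_n^{\otimes i})$ at every finite place $v$.}
\end{itemize}
For $i=1$ this is related to the finiteness of the Tate--Shafarevich group of the Picard variety. For
$i=\dim X$ it is a form of the conjecture on the Brauer--Manin obstruction for zero-cycles, which is
known for projective homogeneous varieties (see \cite{Liang}). The work we know of in the
intermediate range is concerned with codimension $2$, where $K$-cohomology and the third unramified
cohomology group are available, see \cite{CT} and \cite{CTK}. In a related direction, Borovoi, Semenov
and Zhykhovich \cite{BSZ} proved a Hasse principle for binary motivic summands of quadrics. Here we
treat cycles of all codimensions on a large class of projective homogeneous varieties.

Let us call a semisimple $k$-group $G$ {\em admissible} if each of its simple factors is absolutely
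simple and has no non-split Tits algebra with center different from $k$. Every group of inner type is
admissible. So are the special unitary group of a hermitian form over a quadratic extension of $k$ and
any absolutely simple group with split Tits algebras. We consider projective $G$-homogeneous varieties
$X$ in either of the two situations:
\begin{itemize}
\item[(a)]
$G$ is admissible and becomes quasi-split over $k(X)$;
\item[(b)]
$k$ is totally imaginary, $G$ is of inner type, and the Tits algebras of $G$ have square-free index.
\end{itemize}
Situation (a) contains the varieties of Borel subgroups of all groups of inner type and, more
generally, all generically split varieties. In (b) the variety $X$ is arbitrary, and the condition on
the Tits algebras is automatic if $G$ has no factor of type $A_n$ with $n\geq3$ or $D_n$ with $n$ odd.

The group $\CH(\bar X)$ is free on the Schubert classes, which are permuted by $\Gal(\bar k/k)$, and it
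does not change under extensions of $\bar k$. A Galois invariant element of $\CH(\bar X)$ is called
{\em rational over} a field $K\supset k$ if it comes from $\CH(X_K)$. Our main result describes the
classes which are rational over $k$:

\begin{theorem}
\label{main}
Let $X$ be as in {\rm(a)} or {\rm(b)}. For a Galois invariant class $c\in\CH^i(\bar X)$, the following
conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $c$ is rational over $k$;
\item[$(2)$] $c$ is rational over $k_v$ for every place $v$;
\item[$(3)$] $c$ is rational over $k_v$ for every finite place $v$, and for every real place $v$ the
image of $c$ in $H^{2i}(\bar X,\Z/2)$ comes from $H^{2i}(X_v,\Z/2)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{corCT}
For $X$ as in {\rm(a)} or {\rm(b)}, the statement $(\mathrm{C}_i)$ holds for every $i$. Moreover, the
cycle $z$ can be chosen independently of $n$.
\end{corollary}

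\begin{corollary}
\label{corMot}
For $X$ as in {\rm(a)} or {\rm(b)}, a Galois invariant projector on the integral Chow motive of $\bar X$
comes from a projector over $k$ if and only if it comes from a projector over each $k_v$.
\end{corollary}

\begin{remark}
We do not prove $(\mathrm{C}_i)$ for all projective homogeneous varieties. The restriction on $G$ in
(a) cannot be removed from Theorem \ref{main}: without it, $(2)$ does not imply $(1)$ even for a
variety of Borel subgroups of dimension $3$ (see Example \ref{example}).
\end{remark}

We never compute in the Chow ring of $X$. Instead, we use Karpenko's theory of upper motives
\cite{outer}, \cite{upper} (for generically split varieties, see also \cite{PSZ}) to replace $X$ by
much simpler varieties having points over the same fields. These fields are described in
\S\ref{splitting}. The simpler varieties are products of Severi--Brauer varieties and Pfister quadrics,
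and their rational cycles are determined in \S\ref{products}. Theorem \ref{main} and its corollaries
are proved in \S\ref{proof}.

We use freely the standard facts on quadratic forms from \cite{EKM}, on involutions and the Rost
invariant from \cite{KMRT}, and the description of $\Br(k)$ by local invariants. In particular, index
and exponent coincide over $k$. A field is {\em $p$-special} if the degrees of all its finite
extensions are powers of the prime $p$.

\section{Splitting fields of groups over number fields}
\label{splitting}

Let $\Omega$ be the set of real places of $k$. For $S\subset\Omega$, choose $e_S\in k^\times$ which is
negative exactly at the places of $S$. For $n\geq3$, restriction to the real places identifies
$H^n(k,\Z/2)$ with $\F_2^{\Omega}$. Thus every element of this group is one of the symbols
$$
s_n(S)=(e_S)\cup(-1)^{n-1}.
$$
A symbol vanishes over a field if and only if the corresponding Pfister form is hyperbolic over it. The
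map $H^3(K,\Z/2)\to H^3(K,\Q/\Z(2))$ is injective for any $K\supset k$ by the Merkurjev--Suslin theorem,
and it is bijective for $K=k$. Finally, the total signature maps the ideal $I^n(k)$ of the Witt ring
onto $(2^n\Z)^\Omega$ for $n\geq1$, and it is injective on $I^3(k)$.

\begin{lemma}
\label{I3}
For any $\psi\in I^3(k)$ there is a finite set $\Sigma$ of symbols of degrees $\geq3$ over $k$ such
that, for every field $K\supset k$, the form $\psi_K$ is hyperbolic if and only if all elements of
$\Sigma$ vanish over $K$.
\end{lemma}

\begin{proof}
We argue by induction on the number of $v\in\Omega$ with $\sgn_v\psi\neq0$. If there is none, then
$\psi=0$. Otherwise, let $n\geq3$ be the least $2$-adic valuation of a signature of $\psi$, let $S$ be
the set of places where it is attained, and let $\pi$ be the Pfister form of $s_n(S)$. Choose an
odd-dimensional form $\theta$ with $\sgn_v\theta=2^{-n}\sgn_v\psi$ for $v\in S$, and put
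$\psi'=\psi-\pi\theta$. The signature of $\psi'$ is zero on $S$ and equals that of $\psi$ outside $S$.
Hence $\psi'\in I^{n+1}(k)$ and $\psi\equiv\pi$ modulo $I^{n+1}(k)$. If $\psi_K=0$, then $\pi_K=0$ by
the Arason--Pfister Hauptsatz. Therefore $\psi_K=0$ if and only if $\pi_K=0$ and $\psi'_K=0$, and the
induction hypothesis applies to $\psi'$.
\end{proof}

By a {\em $p$-system} over $k$ we mean a finite set consisting of $p$-primary elements of $\Br(k)$ and,
if $p=2$, of elements of the groups $H^n(k,\Z/2)$ with $n\geq3$. A field {\em kills} such a set if all
its elements vanish over the field.

\begin{proposition}
\label{criterion}
Let $G$ be an admissible $k$-group and let $p$ be a prime. There is a $p$-system $\Sigma$ over $k$ such
that, for every $p$-special field $K\supset k$, the group $G_K$ is quasi-split if and only if $K$ kills
$\Sigma$.
\end{proposition}

\begin{proof}
We may assume that $G$ is absolutely simple and simply connected. For every type except $E_8$, we find
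a finite set of Brauer classes and symbols of degrees $\geq3$ whose vanishing characterizes
quasi-splitness over {\em all} fields $K\supset k$. The $p$-primary components of its elements then form
the required system. We always include in this set the Tits algebras with center $k$, which vanish over
$K$ if $G_K$ is quasi-split. So it is enough to consider fields $K$ which split these algebras, and we
do so below.

\medskip\noindent
{\em Types ${}^1\!A_n$ and $C_n$.} The group $G_K$ is split, and no symbol is needed.

\medskip\noindent
{\em Spinor groups of even-dimensional forms.} Let $G=\Spin(q)$. If the discriminant of $q$ is trivial,
let $q_0$ be the norm form of the quaternion algebra representing the Clifford invariant of $q$.
Otherwise, by admissibility, the Clifford invariant is split by the discriminant extension, and we let
$q_0$ be a binary form with the same discriminant and Clifford invariant as $q$. In both cases
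$\psi=q-q_0\in I^3(k)$, and the anisotropic part of $(q_0)_K$ has dimension $\leq2$. The group $G_K$ is
quasi-split if and only if the anisotropic part of $q_K$ has dimension $\leq2$. By the Hauptsatz, this
holds if and only if $\psi_K=0$. We conclude by Lemma \ref{I3}.

\medskip\noindent
{\em Types $B_n$ and ${}^2\!A_n$.} The group is given by an odd-dimensional quadratic form or, by
admissibility, by a hermitian form over a quadratic extension of $k$. If the rank of the form is odd, we
add a summand of rank one so as to make the signed discriminant trivial. Then $G_K$ is quasi-split if
and only if the resulting form is hyperbolic over $K$. A hermitian form of even rank is hyperbolic if
and only if its quadratic trace form is. So in both cases the condition is the hyperbolicity of a form
in $I^2(k)$, which has just been treated.

\medskip\noindent
{\em The remaining groups of types ${}^1\!D_n$ and ${}^2\!D_n$.} Here $G$ is the spinor group of a
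skew-hermitian form $h$ of rank $n$ over a quaternion division algebra $Q$. Let $C$ be its Clifford
algebra. Using the relations \cite[(9.12)]{KMRT}, we first choose a skew-hermitian form $h_0$ over $Q$
whose rank has the parity of $n$ and whose Clifford algebra is Morita equivalent to $C$.

In the inner case, $C=C_+\times C_-$ and $[C_+]-[C_-]=[Q]$. If $n$ is even, we represent $[C_\pm]$ by
quaternion algebras $Q_\pm$ and take $h_0$ of rank $2$ with adjoint involution the product of the
canonical involutions on $Q_+\otimes Q_-$. If $n$ is odd, we represent $[C_+]$ by an algebra $D$ of
degree $4$ and take $h_0$ of rank $3$ with adjoint involution the canonical one on $\lambda^2D$. The
Clifford algebras are $Q_+\times Q_-$ and $D\times D^{\mathrm{op}}$, see \cite[\S15]{KMRT}. In the outer
case, $C$ is split over its center $L$. Since $Q$ is not split, the relations show that $n$ is odd and
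that $L$ splits $Q$. We take $h_0=\langle y_0\rangle$ for a pure quaternion $y_0$ with $k(y_0)\simeq L$.
Over $K$, the form $h_0$ corresponds to a hyperbolic quadratic form in the inner case and to a binary
one in the outer case.

By weak approximation, there is a pure quaternion $y\in Q$ with $a=y^2$ non-zero and totally negative.
Over a splitting field of $Q$, the form $\langle y\rangle$ corresponds to a form similar to
$\langle1,-a\rangle$. At each real place $v$ where $Q$ splits, fix a Morita equivalence and hence a
signature $\sgn_v$. Then $\sgn_v\langle y\rangle=\pm2$. Moreover $\sgn_vh_0\equiv\pm\sgn_vh\pmod8$,
because the even Clifford algebra of an even-dimensional real form determines its signature modulo $8$
up to sign. So there is $\phi\in I^2(k)$ such that
$$
h_1=h_0\perp(\langle y\rangle\otimes\phi)
$$
has signature $\pm\sgn_vh$ at all these places. We add hyperbolic planes to $h$ or to $h_1$ to make the
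ranks equal. This does not affect quasi-splitness over $K$.

Over a splitting field of $Q$, the forms $h_1$ and $h_0$ are congruent modulo $I^3$. Applying this to the
function field of the conic of $Q$, we see that $h_1$ and $h$ have the same discriminant. In the inner
case we also see that the components of the Clifford algebra of $h_1$ have classes in
$\{[C_+],[C_+]+[Q]\}$; as they differ by $[Q]$, this algebra is isomorphic to $C$. In the outer case we
use the splitting field $L$ and find that the Clifford algebra of $h_1$ is split, so it is again
isomorphic to $C$. Over a number field, two orthogonal involutions on an algebra are isomorphic if they
have isomorphic Clifford algebras and the same signatures \cite[Theorems A and B]{LT}. Hence we may
replace $h$ by $h_1$. By the Hauptsatz, $G_K$ is now quasi-split if and only if the form
$\langle1,-a\rangle\otimes\phi\in I^3(k)$ is hyperbolic over $K$, and Lemma \ref{I3} applies.

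\medskip\noindent
{\em Types $G_2$, $F_4$, ${}^{3,6}\!D_4$, $E_6$ and $E_7$.} There is an inner form $G_0$ of $G$ with the
same Tits class which is quasi-split over every $K$ under consideration. Indeed, outside the types
${}^1\!E_6$ and $E_7$ the Tits class is trivial by admissibility, and we take the quasi-split form. For
these two types, put $m=3$ and $m=2$ respectively. There is a homomorphism from $\SL_m$ to the split
group which identifies the centers, and we twist the split group by the $\PGL_m$-torsor given by an
algebra of degree $m$ representing the Tits class.

Thus $G$ is the twist of $G_0$ by some $\zeta\in H^1(k,G_0)$. The center of the quasi-split group
$(G_0)_K$ lies in a quasi-trivial torus, so $G_K$ is quasi-split if and only if $\zeta_K$ is trivial. The
Rost invariant has trivial kernel for the quasi-split simply connected groups of types $G_2$, $F_4$,
$D_4$, $E_6$, $E_7$, see \cite{Garibaldi}. Hence the Rost invariant of $\zeta$, an element of
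$H^3(k,\Q/\Z(2))=H^3(k,\Z/2)$, is the only symbol needed.

\medskip\noindent
{\em Type $E_8$.} By the Hasse principle \cite[Theorem 6.6]{PR}, $G$ is determined by its real forms. In
particular, $G$ splits over $k(\sqrt{-1})$, and for odd $p$ we take $\Sigma=\emptyset$. Let $p=2$.

The subgroup $F_4\times G_2$ of the split group associates a group of type $E_8$ with an Albert algebra
and an octonion algebra (the Tits construction), and the Rost invariant of this group is the sum of those
of the two algebras. There are three real forms of $E_8$. The pair (compact, compact) gives the compact
one \cite{Jacobson}, which therefore has Rost invariant $0$. The pair (split, compact) has non-zero Rost
invariant, and so it gives the form which is neither split nor compact. Let $S\subset\Omega$ be the set
of places where $G$ is compact, and $S'$ the set where $G$ is this third form. Let $J$ be an Albert
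$k$-algebra which is compact on $S$ and split on $\Omega\setminus S$, and let $O(T)$ be the octonion
algebra with invariant $s_3(T)$. Then $G$ is given by the pair $(J,O(S\cup S'))$ and has Rost invariant
$s_3(S')$. The group $G'$ given by $(J,O(S))$ has Rost invariant $0$. By a theorem of Semenov
\cite{Semenov}, there is therefore $u\in H^5(k,\Z/2)$ such that, for any $K\supset k$, one has $u_K=0$ if
and only if $G'$ splits over an odd degree extension of $K$.

We take $\Sigma=\{s_3(S'),u\}$. If $G_K$ is split, then $s_3(S')$ vanishes over $K$. Whenever $s_3(S')$
vanishes over $K$, the two octonion algebras become isomorphic, so that $G_K\simeq G'_K$. For
$2$-special $K$, the latter group is split if and only if $u_K=0$.
\end{proof}

\section{Cycles on products of Severi--Brauer varieties and Pfister quadrics}
\label{products}

We fix a prime $p$. Let $V$ be a smooth projective $k$-variety such that the components of $\bar V$ are
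cellular. We write $R(V)$ for the image of $\CH(V)\otimes\Z_p$ in $\CH(\bar V)\otimes\Z_p$. We write
$R'(V)$ for the module of the Galois invariant elements $c\in\CH(\bar V)\otimes\Z_p$ such that
\begin{itemize}
\item $c$ comes from $\CH(V_v)\otimes\Z_p$ for every finite place $v$;
\item if $p=2$, the image of $c$ in $\CH(\bar V)/2=H^*(\bar V,\Z/2)$ comes from $H^*(V_v,\Z/2)$ for every
real place $v$.
\end{itemize}
Both modules are graded, and $R(V)\subset R'(V)$. Our aim is to prove equality for a variety attached to
a $p$-system. The first step is to separate the members of the system at the real places.

\begin{lemma}
\label{normal}
Let $\Sigma$ be a $p$-system over $k$. There are central division $k$-algebras $A_1,\dots,A_r$ of
$p$-power degrees $d_1,\dots,d_r$, and Pfister forms $\pi_1,\dots,\pi_s$ of dimensions $\geq8$, with
$s=0$ for odd $p$, such that:
\begin{enumerate}
\item[$(1)$] a field kills $\Sigma$ if and only if it splits all $A_j$ and all $\pi_t$;
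\item[$(2)$] a sum $\sum_j b_j[A_j]$ is zero only if $d_j\mid b_j$ for all $j$;
\item[$(3)$] all $\pi_t$ are hyperbolic at every place where some $A_j$ is not split;
\item[$(4)$] for each $t$ there is a real place $v_t$ at which $\pi_t$ is anisotropic, while the other
forms and all the algebras are split.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the group generated by $\Sigma\cap\Br(k)$ as a direct sum of cyclic groups, and let the $A_j$
represent generators of the summands. This gives $(2)$ and finishes the proof for odd $p$.

For $p=2$, we choose the symbols of the forms $\pi_t$ by increasing degree $n\geq3$. Let
$T\subset\Omega$ be the set of places at which an algebra $A_j$ or a chosen symbol of degree $<n$ is
non-zero. For $v\in T$, the class $s_n(\{v\})$ vanishes over any field killing these algebras and symbols.
Indeed, if $A_j$ is not split at $v$, then $s_3(\{v\})=[A_j]\cup(e_{\{v\}})$ in $H^3(k,\Q/\Z(2))$, and
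$s_n(\{v\})$ is a multiple of $s_3(\{v\})$. If a symbol $\sigma$ of degree $m<n$ is non-zero at $v$, then
$s_n(\{v\})=\sigma\cup(e_{\{v\}})\cup(-1)^{n-m-1}$.

Consequently, we can replace every element $s_n(S)$ of $\Sigma$ by $s_n(S\setminus T)$ without changing
the fields which kill $\Sigma$. As the symbols of degree $n$ we choose a basis, in reduced echelon form,
of the subspace of $\F_2^{\Omega\setminus T}$ spanned by these elements. Then $(1)$ holds, and so does
$(3)$, since the $\pi_t$ are hyperbolic at all non-real places. Chosen symbols of different degrees have
disjoint supports in $\Omega$, so $(4)$ holds with $v_t$ the pivot of the symbol of $\pi_t$.
\end{proof}

Let $P_j$ be the Severi--Brauer variety of $A_j$, let $Q_t$ be the projective quadric of $\pi_t$, and put
$$
P=P_1\times\dots\times P_r,\qquad Y_\Sigma=P\times Q_1\times\dots\times Q_s .
$$
The variety $Y_\Sigma$ is projective homogeneous, and it has a point over a field if and only if this
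field kills $\Sigma$.

Let $h_j$ be the hyperplane class of $\bar P_j$. If $\dim Q_t=2b$, the group $\CH(\bar Q_t)$ has a basis
formed by the powers $g^0,\dots,g^b$ of the hyperplane class and by classes $l_0,\dots,l_b$ of linear
subspaces of dimensions $0,\dots,b$, see \cite[\S68]{EKM}. Thus $\CH(\bar Y_\Sigma)$ has a basis of
Galois invariant monomials
$$
\mu=h_1^{i_1}\cdots h_r^{i_r}\,w_1\cdots w_s,\qquad 0\leq i_j<d_j,
$$
where $w_t$ is a basis element of $\CH(\bar Q_t)$. Let $m(\mu)$ be the least common multiple of the
numbers $d_j/\gcd(d_j,i_j)$ and, if some $w_t$ is one of the classes $l_a$, of the number $2$.

\begin{lemma}
\label{real}
Let $V$ be a smooth projective geometrically connected real variety of dimension $d$ with
$V(\R)=\emptyset$. Then the class of a point in $H^{2d}(V_\C,\Z/2)$ does not come from $H^{2d}(V,\Z/2)$.
\end{lemma}

\begin{proof}
Otherwise the image of the $H^*(\R,\Z/2)$-linear trace map $H^{*+2d}(V,\Z/2)\to H^*(\R,\Z/2)$ contains
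$1$, and the map is onto. But $H^*(V,\Z/2)$ is the cohomology of the manifold $V(\C)/\Gal(\C/\R)$, which
vanishes in large degrees.
\end{proof}

For a single Severi--Brauer variety, the lattice in the next statement was found in \cite{K95}. The
operator used in the proof is a $K$-theoretic form of the first Galois descent differential, cf.\
\cite{Kahn}.

\begin{proposition}
\label{lattice}
For $Y=Y_\Sigma$ we have $R(Y)=R'(Y)=\bigoplus_\mu\Z_p\cdot m(\mu)\mu$.
\end{proposition}

\begin{proof}
We first show that $m\mu\in R(Y)$, where $m=m(\mu)$. If $m=1$, then $\mu$ is a product of hyperplane
classes of quadrics. Let $m>1$. By weak approximation, there is a field extension $K/k$ of degree $m$
such that $K\otimes k_v$ is a field at each finite place where some $A_j$ is not split, and such that $K$
is totally imaginary if $p=2$. The forms $\pi_t$ are hyperbolic over $K$. The local invariants show that
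the index $n_j$ of $(A_j)_K$ divides $d_j/\gcd(d_j,m)$, and hence divides $i_j$. The class $h_j^{n_j}$ is
rational over $K$, being the top Chern class of a twisted form of $\mathcal{O}(1)^{\oplus n_j}$. Therefore
$\mu$ is rational over $K$, and its norm $m\mu$ is rational over $k$.

It remains to take a homogeneous element $c=\sum a_\mu\mu$ of $R'(Y)$ and to prove that
$m(\mu)\mid a_\mu$. Let $\partial_j$ be the operator acting on the basis monomials as
$\partial/\partial h_j$. We claim that for every place $v$,
\begin{equation}
\label{derivation}
\sum_j\inv_v(A_j)\,\partial_jc=0\quad\text{in }\CH(\bar Y)\otimes\Q_p/\Z_p .
\end{equation}
We may assume that some $A_j$ is not split at $v$. Then all the quadrics are split at $v$ by Lemma
\ref{normal}(3).

Suppose that $v$ is finite. Since split quadrics are cellular, $\CH(Y_v)$ is the tensor product of
$\CH(P_v)$ and of the Chow groups of the quadrics. So it suffices to prove \eqref{derivation} when $c$ is
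the class of a subvariety $W\subset P_v$, say of codimension $i$. We have
$$
K_0(\bar P)=\Z[e_1,\dots,e_r]/(x_1^{d_1},\dots,x_r^{d_r}),\qquad e_j=[\mathcal{O}_{\bar P_j}(-1)],\quad
x_j=1-e_j .
$$
By the theorem of Quillen and Panin \cite{Panin}, the image of $K_0(P_v)$ is spanned by the elements
$$
\ind\Big(\sum_j n_j[A_j]_{k_v}\Big)\cdot e_1^{n_1}\cdots e_r^{n_r},\qquad0\leq n_j<d_j .
$$
Since $d_j\inv_v(A_j)=0$, the operator
$$
\delta=\sum_j\inv_v(A_j)\,e_j\frac{\partial}{\partial e_j}
=-\sum_j\inv_v(A_j)\,(1-x_j)\frac{\partial}{\partial x_j}
$$
is a well defined map $K_0(\bar P)\to K_0(\bar P)\otimes\Q_p/\Z_p$. The first expression shows that
$\delta$ vanishes on the image of $K_0(P_v)$. As a polynomial in the $x_j$, the class $[\mathcal{O}_W]$
is $c(x_1,\dots,x_r)$ plus terms of degree $>i$. By the second expression, the component of degree $i-1$
of the equality $\delta[\mathcal{O}_W]=0$ is \eqref{derivation}.

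Suppose that $v$ is real, so that $p=2$. Consider the multiplicative Hochschild--Serre spectral sequence
$$
E_2=\F_2[\rho]\otimes H^*(\bar Y,\Z/2)\ \Longrightarrow\ H^*(Y_v,\Z/2),\qquad\rho\in H^1(\R,\Z/2).
$$
Its odd rows are zero, so $E_3=E_2$. The differential on $E_3$ vanishes on the classes coming from the
factors which are split at $v$. If $A_j$ is not split at $v$, it sends $h_j$ to $\rho^3$. Otherwise $h_j$,
and with it the class $h_j^{d_j-1}$ of a point, would come from the cohomology of $(P_j)_v$, contrary to
Lemma \ref{real}. By the Leibniz rule, this differential sends $c$ to $\rho^3\sum\partial_jc$, the sum
being over those $j$ for which $A_j$ is not split at $v$. As $c$ modulo $2$ comes from $H^*(Y_v,\Z/2)$,
the sum is zero modulo $2$. This proves \eqref{derivation}.

The Hasse principle for $\Br(k)$ and Lemma \ref{normal}(2), applied to each coefficient in
\eqref{derivation}, show that $\partial_jc$ is divisible by $d_j$. Thus $d_j\mid i_ja_\mu$ for all $j$
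and $\mu$.

Finally, let $\mu$ be a monomial of the same codimension as $c$ in which $w_t=l_a$ for some $t$. Write
$Y=Q_t\times Y'$ and $\mu=l_a\cdot\nu$. At the place $v_t$ the variety $Y'$ is split, so the element
$\nu^\vee$ of the basis of $\CH(\bar Y')$ dual to the monomial one is rational over $k_{v_t}$. Hence the
class $c\cdot g^a\cdot\nu^\vee$ modulo $2$ comes from $H^*(Y_{v_t},\Z/2)$. This is a class of dimension
$0$, and its degree is congruent to $a_\mu$ modulo $2$. Since $Y$ has no point over $k_{v_t}$, Lemma
\ref{real} shows that $a_\mu$ is even.
\end{proof}

The proposition has no direct analogue for products which involve Weil transfers:

\begin{example}
\label{example}
Let $k=\Q$ and $L=\Q(\sqrt{-1})$. Let $A$ and $B$ be the quaternion algebras ramified exactly at
$\{3,7\}$ and at $\{5,13\}$, with conics $C_A$ and $C_B$. Note that $A_L$ is split and $B_L$ is not. The
threefold
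$$
X=C_A\times R_{L/k}\big((C_B)_L\big)
$$
is the variety of Borel subgroups of $\SL_1(A)\times R_{L/k}\SL_1(B_L)$. Let $h_0,h_1,h_2$ be the
standard divisor classes of $\bar X=(\mathbb{P}^1)^3$, and put $c=h_0(h_1+h_2)$. The class $h_1+h_2$ is
rational because the corestriction of $B_L$ is trivial. So $c$ is rational over $k_v$ whenever $A$ splits
at $v$. For $v=3,7$, the field $L\otimes k_v$ splits both algebras, and $c$ is the norm of $h_0h_1$. Thus
$c$ is rational over every completion.

With notation as in the proof above, the image of $K_0(X)$ in $K_0(\bar X)$ is spanned by
$$
1,\quad e_1e_2,\quad 2(e_1+e_2),\quad 2e_0,\quad 2e_0e_1e_2,\quad 2e_0(e_1+e_2),
$$
see \cite{Panin}. If $c$ were rational over $k$, this image would contain $x_0(x_1+x_2)+nx_0x_1x_2$ for
some $n\in\Z$. The coefficients of $e_0e_1e_2$ and of $e_0e_1$ in this element are $-n$ and $n+1$, and
they cannot both be even. So $c$ is not rational over $k$.
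\end{example}

\section{Proof of Theorem \ref{main}}
\label{proof}

We write $M(V)$ for the Chow motive of $V$ with coefficients in $\F_p$. The motive of a projective
homogeneous variety is a finite direct sum of indecomposable motives. The one with non-zero Chow group
in codimension $0$ is called the {\em upper motive} of the variety. We need the following two results of
Karpenko.

\begin{itemize}
\item[(U1)]
Two projective homogeneous varieties have isomorphic upper motives if each of them has a closed point of
degree prime to $p$ over the function field of the other \cite[Corollary 2.15]{upper}. This is the case if
they have points over the same $p$-special fields.
\item[(U2)]
Suppose that $G$ becomes of inner type over a Galois extension $E/k$ of $p$-power degree, and let $X$ be
projective $G$-homogeneous. Then every indecomposable summand of $M(X)$ is a shift of the corestriction
from $L$ to $k$ of the upper motive of a projective $G_L$-homogeneous variety $Z$, where
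$k\subset L\subset E$. Moreover, every vertex circled in the Tits index of $G_{k(X)}$ is circled in that of
$G_{L(Z)}$ \cite[Theorem 1.1 and Corollary 3.2]{outer}.
\end{itemize}
The corestriction of the motive of an $L$-variety is the motive of the same variety regarded over $k$.

\begin{lemma}
\label{transfer}
Let $V$ be a smooth projective $k$-variety such that the components of $\bar V$ are cellular. The
equality $R(V)=R'(V)$ holds in each of the following cases:
\begin{enumerate}
\item[$(1)$] it holds for the $k'$-variety $V_{k'}$, where $k'/k$ is finite of degree prime to $p$;
\item[$(2)$] $V$ is a variety over a finite extension $L$ of $k$, and it holds for $V$ over $L$;
\item[$(3)$] $M(V)$ is a direct summand of a finite sum of shifts of motives $M(V_\alpha)$, and it holds
for every $V_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(1)$, note that $R'(V)\subset R'(V_{k'})$ and take the norm. In case $(2)$, the Galois invariants of
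$\CH(V\times_k\bar k)$ are identified with those of $\CH(V\times_L\bar k)$, and $V\times_kk_v$ is the
disjoint union of the varieties $V\times_LL_w$ for $w\mid v$. So neither $R$ nor $R'$ depends on the choice
between the two base fields.

In case $(3)$, lift the inclusion and the projection of the summand to integral correspondences $f_\alpha$
from $V$ to $V_\alpha$ and $f'_\alpha$ from $V_\alpha$ to $V$. Then
$$
\sum_\alpha f'_\alpha\circ f_\alpha=1+pu\quad\text{for some }u\in\CH(V\times V).
$$
Correspondences over $k$ act compatibly on the Chow groups and on the cohomology over all extensions of
$k$. Hence they respect both $R$ and $R'$. For $c\in R'(V)$ we get
$f_\alpha(c)\in R'(V_\alpha)=R(V_\alpha)$, and so $(1+pu)c\in R(V)$. The operator $1+pu$ on
$\CH(\bar V)\otimes\Z_p$ has the inverse $\sum_{n\geq0}(-pu)^n$, which preserves the closed submodule
$R(V)$. Therefore $c\in R(V)$.
\end{proof}

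\begin{proof}[Proof of Theorem \ref{main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Since $\CH(\bar X)$ is finitely generated,
$(3)\Rightarrow(1)$ follows if we show that $R(X)=R'(X)$ for every prime $p$.

Let $E/k$ be the minimal Galois extension over which $G$ is of inner type; in situation (b) we have $E=k$.
The assumptions in (a) are preserved by finite extensions of $k$. By Lemma \ref{transfer}(1), we may
replace $k$ by the fixed field of a Sylow $p$-subgroup of $\Gal(E/k)$, so that (U2) applies. Let $L$ and
$Z$ be attached by (U2) to an indecomposable summand of $M(X)$. We claim that there is a $p$-system
$\Sigma$ over $L$ such that, for every $p$-special field $K\supset L$,
\begin{equation}
\label{points}
Z(K)\neq\emptyset\quad\Longleftrightarrow\quad K\text{ kills }\Sigma .
\end{equation}

In situation (a), the group $G$ is quasi-split over $L(Z)$. If $Z(K)\neq\emptyset$, then $K(Z)/K$ is purely
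transcendental, and so $G_K$ is quasi-split. Conversely, every projective homogeneous variety under a
quasi-split group has a rational point. Thus the claim is Proposition \ref{criterion} for the admissible
group $G_L$.

In situation (b), we have $L=k$. Over a totally imaginary number field every anisotropic simple group is of
type $A$ \cite[Theorem 6.25]{PR}. The semisimple anisotropic kernel of $G$ is of inner type, so it is
isogenous to a product of groups $\SL_1(D_j)$ for central division $k$-algebras $D_j$. Each $D_j$ is
Brauer equivalent to a Tits algebra of $G$ \cite[\S5]{Tits} and therefore has square-free degree. The
variety $Z$ has points over the same fields as a projective homogeneous variety under the anisotropic
kernel, that is, a product of varieties of flags of ideals in the $D_j$. Such a variety of flags has a
$K$-point if and only if the index of $(D_j)_K$ divides the reduced dimensions of the ideals. For
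$p$-special $K$ this index is $1$ or $p$. So the condition imposed by each factor is either empty or says
that $K$ kills the $p$-primary component of $[D_j]$. This proves the claim.

By \eqref{points} and (U1), the upper motive of the $L$-variety $Z$ is a summand of the motive of the
$L$-variety $Y_\Sigma$. Hence $M(X)$ is a direct summand of a finite sum of shifts of motives of such
varieties $Y_\Sigma$, regarded over $k$. Each of them satisfies $R=R'$ by Proposition \ref{lattice},
applied over $L$, and Lemma \ref{transfer}(2). Lemma \ref{transfer}(3) now gives $R(X)=R'(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corCT}]
Let $(z_v)$ be a family as in $(\mathrm{C}_i)$. For every $n$, the family of the classes of the $z_v$
modulo $n$ is orthogonal to $H^{2j}(X,\mu_n^{\otimes j})$. By Poitou--Tate duality for $X$ (\cite{Saito},
see also \cite{GS}), such a family comes from a global class: there is
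$\xi_n\in H^{2i}(X,\mu_n^{\otimes i})$ which restricts to the class of $z_v$ at every finite place $v$.

We have $H^{2i}(\bar X,\mu_n^{\otimes i})=\CH^i(\bar X)/n$. So, for every $n$, the images in $\CH^i(\bar X)$
of the $z_v$ with $v$ finite are congruent to each other and Galois invariant modulo $n$. They are
therefore all equal to one invariant class $c$. The class $\xi_2$ shows that $c$ satisfies the requirement
of Theorem \ref{main}(3) at the real places. Hence $c$ is the image of some $z\in\CH^i(X)$.

Let $v$ be finite. The element $z-z_v\in\CH^i(X_v)$ vanishes over an algebraic closure of $k_v$, so it is
torsion. It suffices to check that $H^{2i}(X_v,\Z_\ell(i))$ is torsion-free for every prime $\ell$. The
field $k_v$ has cohomological dimension $2$, and $\bar X$ has no cohomology in odd degrees. This gives an
exact sequence
$$
0\to H^2\big(k_v,\CH^{i-1}(\bar X)\otimes\Z_\ell(1)\big)\to H^{2i}\big(X_v,\Z_\ell(i)\big)\to
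\CH^i(\bar X)\otimes\Z_\ell .
$$
As $\CH^{i-1}(\bar X)$ is a permutation module, the group on the left is a sum of groups
$H^2(F,\Z_\ell(1))\simeq\Z_\ell$ for finite extensions $F/k_v$. The group on the right is torsion-free as
well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMot}]
The variety $X\times X$ is homogeneous under $G\times G$ and is again as in (a) or (b). By Theorem
\ref{main}, a projector which is rational over every $k_v$ comes from a correspondence over $k$. By the
nilpotence theorem \cite[Theorem 8.2]{CGM}, the endomorphisms of the integral motive of $X$ which vanish
over $\bar k$ form a nil ideal. So the correspondence can be chosen to be a projector. The converse is
clear.
\end{proof}

\end{document}
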